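\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assume}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ld}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pa}{\partial}

\title[Propagation of chaos for graphon FBSDEs]{A Short Proof of Propagation of Chaos for Forward-Backward Systems with Graphon Interactions}
\author{Claude}
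\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the propagation of chaos theorem of Bayraktar, Wu and Zhang for forward-backward stochastic differential equations on graphs that converge in cut norm. One a priori estimate covers both of their sets of assumptions. It yields well-posedness, and it reduces the theorem to computing the error made by inserting the limit solution into the particle system. Only second moments are used. The convergence of the $n$-player game follows from the same estimate.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Mean field games, which go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, replace a game among many symmetric players by a limit problem for one of them. If the players interact through a dense network, the network survives in the limit as a graphon \cite{Lov}, and one is led to graphon mean field games; see \cite{ACL,CH,LS}. Open-loop equilibria solve forward-backward stochastic differential equations (FBSDEs), so their convergence is a question of propagation of chaos; see \cite{LT}.

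Bayraktar, Wu and Zhang \cite{BWZ} answered this question for the particle system
\begin{equation}\label{eq:particle}
\begin{cases}
dX^{i,n}_t=\Big[B_0(t,X^{i,n}_t,Y^{i,n}_t)+\frac1n\sum_{j}G_n^{ij}\hat B(t,X^{i,n}_t,X^{j,n}_t,Y^{i,n}_t)\Big]dt+\sigma\,dW^{i/n}_t,\\[2pt]
dY^{i,n}_t=-\Big[F_0(t,X^{i,n}_t,Y^{i,n}_t)+\frac1n\sum_{j}G_n^{ij}\hat F(t,X^{i,n}_t,X^{j,n}_t,Y^{i,n}_t)\Big]dt+\sum_jZ^{i,j,n}_t dW^{j/n}_t,\\[2pt]
X^{i,n}_0=\xi^{i/n},\qquad Y^{i,n}_T=Q_0(X^{i,n}_T)+\frac1n\sum_{j}G_n^{ij}\hat Q(X^{i,n}_T,X^{j,n}_T),\qquad i=1,\dots,n.
\end{cases}
\end{equation}
Here $G_n^{ij}=G_n(\frac in,\frac jn)$ are the values of a step graphon, and the initial states and Brownian motions are independent. They showed \cite[Theorems 4.1 and 4.2]{BWZ} that if $G_n\to G$ in cut norm, then \eqref{eq:particle} converges to
\begin{equation}\label{eq:limit}
\begin{cases}
dX^\ld_t=B^\ld_G(t,X^\ld_t,\mu_t,Y^\ld_t)\,dt+\sigma\,dW^\ld_t,\\
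dY^\ld_t=-F^\ld_G(t,X^\ld_t,\mu_t,Y^\ld_t)\,dt+Z^\ld_t\,dW^\ld_t,\\
X^\ld_0=\xi^\ld,\qquad Y^\ld_T=Q^\ld_G(X^\ld_T,\mu_T),\qquad \mu^\ld_t=\cL(X^\ld_t),\qquad\ld\in[0,1].
\end{cases}
\end{equation}
For a graphon $H$ and a family of laws $\eta=(\eta^\ka)_{\ka\in[0,1]}$ we have written
\[
B^\ld_H(t,x,\eta,y)=B_0(t,x,y)+\int_0^1H(\ld,\ka)\int_\R\hat B(t,x,w,y)\,\eta^\ka(dw)\,d\ka,
\]
and $F^\ld_H$, $Q^\ld_H$ are defined likewise. The theorem holds under a contraction condition in the style of Pardoux and Tang \cite{PT}, and also under a monotonicity condition in the style of Hu and Peng \cite{HP}.

The proof in \cite{BWZ} treats the two conditions separately. For each of them it solves \eqref{eq:limit} in $L^p$ with $p>2$, deduces a stability theorem with the help of a cut norm estimate from \cite{BCW}, and compares \eqref{eq:particle} with an intermediate limit system built on $G_n$. Later papers treat other graphon FBSDEs: Cao and Lauri\`ere \cite{CL} those of mean field control, and Chen and Shi \cite{CS} those with linear aggregates and common noise. We know of no other proof of the theorem of \cite{BWZ}.

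Our proof has two parts. First, we write each system as a fixed point equation $u=\Gamma u$ and show that every $u$ is within $C\|u-\Gamma u\|$ of the solution. The two conditions differ only in the choice of a quadratic form. Both persist when $\Gamma$ is replaced by $s\Gamma$ with $0<s\le1$, so existence follows from the same estimate, with no auxiliary FBSDE to solve. Second, we insert the solution of \eqref{eq:limit}, taken at random labels, directly into \eqref{eq:particle}. Apart from the initial states, the error is a sum of orthogonal terms plus a term linear in $G_n-G$. The latter tends to zero because simple functions are dense in $L^2$. The $L^p$ theory, the intermediate system and the estimate from \cite{BCW} are not needed. The only tools from stochastic analysis are It\^o's formula, Doob's inequality and martingale representation.

The ingredients have precedents. Continuation for FBSDEs is due to Hu and Peng \cite{HP}, and its use with general quadratic forms to Yong \cite{Y97,Y10}. Our choice of form in the contraction case is akin to the Riccati bounds of \cite{MWZZ}. Comparing particles with independent copies of the limit is the classical coupling of \cite{Sz}. It is combined with dimension-free estimates for monotone FBSDEs in \cite[Section 4.2]{BWZ} and in \cite{JT,CJR}. Labels drawn independently from the blocks of $G_n$ appear in the work of Lacker and Soret \cite{LS}. Solving \eqref{eq:limit} with one noise for all labels is an idea of \cite{BWZ}, also used in \cite{CL}.

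Section \ref{sec:exist} contains the a priori estimate and well-posedness. Section \ref{sec:stab} studies the dependence on the label and on the graphon. The main theorem is proved in Section \ref{sec:poc} and applied to the game in Section \ref{sec:game}. Three points in the wording of \cite{BWZ} cannot be taken literally, and Appendix \ref{sec:app} explains how we read them. Numbered references to \cite{BWZ} follow its arXiv version of February 2022.

\subsection{Notation}
A graphon is a Borel map $H:[0,1]^2\to[0,1]$; symmetry is not required. The cut norm is $\|D\|_\square=\sup_{S,S'}|\int_{S\times S'}D|$, and $\|\cdot\|_q$ is the Lebesgue $L^q$ norm on $[0,1]$ or $[0,1]^2$. We put $I_i=(\frac{i-1}n,\frac in]$, and $G_n$ is constant on each $I_i\times I_j$. With $\W_2$ the Wasserstein distance, we set
\[
\dd(\eta,\tilde\eta)^2=\int_0^1\W_2^2(\eta^\ka,\tilde\eta^\ka)\,d\ka,\qquad
\|\Theta\|_\cS^2=\E\Big[\sup_{t\le T}|X_t|^2+\sup_{t\le T}|Y_t|^2+\int_0^T|Z_t|^2dt\Big]
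\]
for measurable families of laws with integrable second moments, and for triples $\Theta=(X,Y,Z)$. Constants $C$ never depend on $n$ or on a label $\ld$.

Let $\Omega_1$ be the canonical space of a uniform variable $U$ on $(0,1)$ and an independent Brownian motion $W$. Its augmented filtration $\cF_t$ is generated by $U$ and $(W_s)_{s\le t}$. Given initial laws $m^\ld$, let $\xi^\ld$ be the quantile function of $m^\ld$ evaluated at $U$. Then
\begin{equation}\label{eq:quantile}
\E|\xi^\ld-\xi^\ka|^2=\W_2^2(m^\ld,m^\ka).
\end{equation}
The equations in \eqref{eq:limit} interact only through their laws, so we solve all of them on $\Omega_1$, with $W^\ld=W$. Evaluating the solutions at independent points of $\Omega_1$ gives the version with independent noises. We pose \eqref{eq:particle} on $\Omega_1^n$, where particle $i$ uses $\xi^{i/n}(\omega_i)$ and $W^{i/n}=W(\omega_i)$.

\section{Existence and uniqueness}\label{sec:exist}

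Throughout, $B_0,\hat B,F_0,\hat F,Q_0,\hat Q$ are Borel functions, Lipschitz in the space variables uniformly in $t$, whose values at the origin are square integrable in $t$. The laws $m^\ld$ have finite second moments, and $\ld\mapsto m^\ld$ is $\W_2$-continuous. In addition, \emph{one} of the next two assumptions is in force. In both, $\Delta$ denotes the increment between two arbitrary arguments at the same time $t$.

\begin{assume}[Contraction]\label{as:C}
There are $K_1,K_2\in\R$ and $L_1,L_2,L_3\ge0$ with the following properties.

\noindent(i) For $H\in\{G,G_1,G_2,\dots\}$ and $\ld\in[0,1]$, writing $\dd=\dd(\eta,\tilde\eta)$,
\begin{align*}
\Delta x\,\Delta B^\ld_H&\le-K_1|\Delta x|^2+L_1|\Delta x|\,(\dd+|\Delta y|),\\
\Delta y\,\Delta F^\ld_H&\le-K_2|\Delta y|^2+L_2|\Delta y|\,(\dd+|\Delta x|),\qquad
|\Delta Q^\ld_H|\le L_3(\dd+|\Delta x|).
\end{align*}
(ii) For some $p\ge2$ and $k\in\R$,
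\[
\alpha:=pK_1-(2p-1)L_1-k>0,\qquad\beta:=k+pK_2-(2p-2)L_2>2^pL_1L_3^p+2L_1L_2/\alpha.
\]
\end{assume}

\begin{assume}[Monotonicity]\label{as:M}
The kernels $\hat B,\hat F,\hat Q$ are $l$-Lipschitz for the Euclidean norm, and for some $k>2l$,
\[
\Delta y\,\Delta B_0-\Delta x\,\Delta F_0\le-k(|\Delta x|^2+|\Delta y|^2),\qquad\Delta x\,\Delta Q_0\ge k|\Delta x|^2.
\]
\end{assume}

\subsection{Fixed point formulation}
We treat three systems at once. Each has the form \eqref{eq:limit}, with a graphon $H$ in place of $G$ and a family $\eta_t$ in place of $\mu_t$:
\[
\begin{array}{l|cccl}
&\text{labels }I&\text{space }\Omega&H&\eta^\ka_t\\ \hline
\text{limit system \eqref{eq:limit}}&[0,1]&\Omega_1&G&\cL(X^\ka_t)\\
\text{particle system \eqref{eq:particle}}&\{\frac1n,\dots,\frac nn\}&\Omega_1^n&G_n&\delta_{X^{j,n}_t}\text{ for }\ka\in I_j\\
\text{frozen equation}&\{\ld\}&\Omega_1&G&\text{given}
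\end{array}
\]
In the last row, $\eta$ is deterministic and measurable, with $\sup_t\iint w^2\eta^\ka_t(dw)\,d\ka<\infty$.

Give $I$ the uniform probability $\pi$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(I\times\Omega)$. The coefficients define maps $B(t,X_t,Y_t)$, $F(t,X_t,Y_t)$ and $Q(X_T)$ with arguments and values in this space. In all three cases
\begin{equation}\label{eq:d}
\E\,\dd(\eta_t,\tilde\eta_t)^2\le\|X_t-\tilde X_t\|^2,
\end{equation}
so these maps are $C$-Lipschitz.

Let $\mathbb H^2$ be the space of square integrable progressive processes, and consider the Hilbert space
\[
\cD=L^2\big(I;\,L^2(\cF_0)\times\mathbb H^2\times\mathbb H^2\times L^2(\cF_T)\big).
\]
By martingale representation, each $u=(u_0,u_1,u_2,u_3)\in\cD$ determines unique adapted processes $\Theta^\ld=(X^\ld,Y^\ld,Z^\ld)$ with $\|\Theta^\ld\|_\cS<\infty$ such that
\[
X^\ld_t=u_0^\ld+\int_0^tu_1^\ld(s)\,ds+\sigma W^\ld_t,\qquad
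Y^\ld_t=u_3^\ld+\int_t^Tu_2^\ld(s)\,ds-\int_t^TZ^\ld_s\cdot d\mathbf W_s.
\]
Here $\mathbf W$ is the Brownian motion of $\Omega$, of dimension $1$ or $n$. Doob's inequality and It\^o's isometry show that $u^\ld\mapsto\Theta^\ld$ is Lipschitz, with a constant depending only on $T$. Hence $\Theta^\ld$ is measurable in $\ld$, we may take jointly measurable versions, and
\begin{equation}\label{eq:doob}
\int_I\|\Theta^\ld-\tilde\Theta^\ld\|_\cS^2\,\pi(d\ld)\le C\|u-\tilde u\|_\cD^2.
\end{equation}
The square integrable solutions of the system are exactly the fixed points of
\[
\Gamma:\cD\to\cD,\qquad\Gamma u=\big(\xi,\ B(\cdot,X,Y),\ F(\cdot,X,Y),\ Q(X_T)\big).
\]

\subsection{The a priori estimate}
Assumptions \ref{as:C} and \ref{as:M} are used only in the following lemma. In it, $x,y\in L^2(I\times\Omega)$ are the differences of two sets of arguments, and $\Delta B,\Delta F,\Delta Q$ are the corresponding increments.

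\begin{lemma}\label{lem:V}
There are $\gamma\in\R$, $\delta>0$ and a form $V(x,y)=c_1\|x\|^2+c_2\langle x,y\rangle-c_3\|y\|^2$ with $c_3\ge0$, the same for all the systems above, such that
\begin{align}
\gamma V(x,y)+\langle\nabla_xV(x,y),\Delta B\rangle-\langle\nabla_yV(x,y),\Delta F\rangle&\le-\delta(\|x\|^2+\|y\|^2),\label{eq:V1}\\
V(x,s\Delta Q)&\ge s\delta\|x\|^2\qquad(0\le s\le1).\label{eq:V2}
\end{align}
\end{lemma}

\begin{proof}
Put $a=\|x\|$ and $b=\|y\|$.

Under Assumption \ref{as:M}, take $V=\langle x,y\rangle$ and $\gamma=0$. By Jensen's inequality and \eqref{eq:d}, the interaction terms in $\Delta B$ and $\Delta F$ have norm at most $l\sqrt{2a^2+b^2}$. So the left side of \eqref{eq:V1} is at most
\[
-k(a^2+b^2)+l(a+b)\sqrt{2a^2+b^2}\le-(k-2l)(a^2+b^2).
\]
In the same way, $V(x,s\Delta Q)\ge s(k-\sqrt2\,l)a^2$.

Under Assumption \ref{as:C}, part (i) and \eqref{eq:d} give
\[
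\langle x,\Delta B\rangle\le-(K_1-L_1)a^2+L_1ab,\qquad
\langle y,\Delta F\rangle\le-K_2b^2+2L_2ab,\qquad\|\Delta Q\|\le2L_3a.
\]
By (ii) there is $\rho>0$ with $\rho^p>(2L_3)^p+2L_2/\alpha$ and $L_1\rho^p<\beta$. In particular $\rho>2L_3$ and $2L_2\rho^{-p}<\alpha$. Young's inequality $p\rho^{\pm1}\le p-1+\rho^{\pm p}$ yields
\begin{equation}\label{eq:rho}
L_1\rho+\frac{2L_2}\rho<\frac{(p-1)(L_1+2L_2)+\alpha+\beta}p=K_1+K_2-L_1.
\end{equation}
Take $V=\rho^2\|x\|^2-\|y\|^2$ and $\gamma=K_1-L_1-K_2$. The left side of \eqref{eq:V1} is at most
\[
-(K_1+K_2-L_1)(\rho^2a^2+b^2)+\Big(L_1\rho+\frac{2L_2}\rho\Big)\,2\rho ab,
\]
which is negative definite by \eqref{eq:rho}. Finally, $V(x,s\Delta Q)\ge(\rho^2-4L_3^2)a^2$.
\end{proof}

\begin{thm}\label{thm:key}
For each of the three systems, $\Gamma$ has a unique fixed point $u^*$, and
\begin{equation}\label{eq:key}
\|u-u^*\|_\cD\le C\|u-\Gamma u\|_\cD\qquad\text{for all }u\in\cD.
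\end{equation}
\end{thm}

\begin{proof}
\textit{Step 1:} Let $0<s\le1$ and $u,\tilde u\in\cD$. We claim that, with $C$ independent of $s$,
\begin{equation}\label{eq:apriori}
s\|u-\tilde u\|_\cD\le C\|r\|_\cD,\qquad\text{where }r=(u-s\Gamma u)-(\tilde u-s\Gamma\tilde u).
\end{equation}
Write $(x,y,z)=\Theta-\tilde\Theta$ and
\[
D=\|u-\tilde u\|_\cD,\qquad R=\|r\|_\cD,\qquad N^2=\|x_T\|^2+\int_0^T(\|x_t\|^2+\|y_t\|^2)\,dt.
\]
By \eqref{eq:doob}, $\sup_t(\|x_t\|+\|y_t\|)\le CD$. Since $B,F,Q$ are Lipschitz, $\|\Gamma u-\Gamma\tilde u\|_\cD\le CN\le CD$. It follows that
\begin{equation}\label{eq:RDN}
R\le CD,\qquad D\le R+CN.
\end{equation}
The definition of $r$ says that
\[
x_0=r_0,\quad dx_t=(s\Delta B+r_1)\,dt,\quad dy_t=-(s\Delta F+r_2)\,dt+z_t\cdot d\mathbf W_t,\quad y_T=s\Delta Q+r_3.
\]
Compute $e^{s\gamma t}V(x_t,y_t)$ by applying It\^o's formula at each label and integrating over $I\times\Omega$. The second order term is $-c_3e^{s\gamma t}\|z_t\|^2\le0$, and the terms containing $r_1$ and $r_2$ contribute at most $CRD$. So by \eqref{eq:V1},
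\[
e^{s\gamma T}V(x_T,y_T)+s\delta\int_0^Te^{s\gamma t}(\|x_t\|^2+\|y_t\|^2)\,dt\le V(x_0,y_0)+CRD.
\]
Since $x_0=r_0$ and $c_3\ge0$, we have $V(x_0,y_0)\le CRD$. By \eqref{eq:V2},
\[
V(x_T,y_T)\ge V(x_T,s\Delta Q)-CRD\ge s\delta\|x_T\|^2-CRD.
\]
Hence $sN^2\le CRD$. Now \eqref{eq:RDN} gives $sD^2\le2R^2+CsN^2\le CRD$, which is \eqref{eq:apriori}.

\smallskip
\textit{Step 2:} Fix $s_0\in(0,1]$ so small that $s_0\Gamma$ is a contraction. Then $\Id-s_0\Gamma$ is a bijection of $\cD$. Suppose that $\Id-s\Gamma$ is a bijection for some $s\in[s_0,1]$. By \eqref{eq:apriori} its inverse is $C/s_0$-Lipschitz. The equation $u-(s+h)\Gamma u=v$ is equivalent to
\[
u=(\Id-s\Gamma)^{-1}(v+h\Gamma u),
\]
and the right side is a contraction in $u$ for $0\le h\le h_0$, where $h_0>0$ does not depend on $s$. After finitely many steps we find that $\Id-\Gamma$ is a bijection. This gives $u^*$, and \eqref{eq:key} is \eqref{eq:apriori} with $s=1$ and $\tilde u=u^*$.
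\end{proof}

\section{Stability}\label{sec:stab}

From now on $u$ and $\Theta^\ld=(X^\ld,Y^\ld,Z^\ld)$ denote the solution of \eqref{eq:limit}, and $\mu^\ka_t=\cL(X^\ka_t)$. Theorem \ref{thm:key} defines them for almost every label. For \emph{every} $\ld$, the frozen equation with $\eta=\mu$ has a unique solution, and it equals $u^\ld$ for almost every $\ld$. We choose this version, so that \eqref{eq:limit} holds for all labels.

Let $\Gamma^\ld$ be the map of that frozen equation. By \eqref{eq:key} and linear growth, $\|u^\ld\|_\cD\le C\|\Gamma^\ld0\|_\cD\le C$. Hence $\sup_\ld\|\Theta^\ld\|_\cS\le C$, and for $\theta=(x,y)\in\R^2$ we have
\begin{equation}\label{eq:g}
\|g_{t,\theta}\|_\infty\le|\hat B(t,0,0,0)|+C(1+|\theta|),\qquad\text{where }g_{t,\theta}(\ka)=\int_\R\hat B(t,x,w,y)\,\mu^\ka_t(dw).
\end{equation}
The same holds for $\hat F$ and $\hat Q$.

\begin{prop}\label{prop:label}
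For all $\ld,\ld'\in[0,1]$,
\[
\|\Theta^\ld-\Theta^{\ld'}\|_\cS\le C\,\W_2(m^\ld,m^{\ld'})+C\|G(\ld,\cdot)-G(\ld',\cdot)\|_1.
\]
\end{prop}

\begin{proof}
By \eqref{eq:doob} and \eqref{eq:key}, the left side is at most $C\|\Gamma^{\ld'}u^{\ld'}-\Gamma^\ld u^{\ld'}\|_\cD$. Bound the first component by \eqref{eq:quantile} and the other three by \eqref{eq:g}.
\end{proof}

Let $\Gamma_H$ be the map of the limit system with a graphon $H$ in place of $G$, and put
\[
\varepsilon(H)=\|\Gamma_Hu-u\|_\cD^2=\|\Gamma_Hu-\Gamma_Gu\|_\cD^2.
\]

\begin{prop}\label{prop:cut}
We have $\varepsilon(G_n)\le C\|G_n-G\|_2^2$. If $\|G_n-G\|_\square\to0$, then $\varepsilon(G_n)\to0$.
\end{prop}

\begin{proof}
We treat the $B$ component; those of $F$ and $Q$ are handled in the same way. Regard $D_n=G_n-G$ as an integral operator and put $\theta^\ld_t=(X^\ld_t,Y^\ld_t)$. The squared norm of this component is
\[
\int_0^Te_n(t)^2\,dt,\qquad\text{where }e_n(t)^2=\int_0^1\E\big|(D_ng_{t,\theta^\ld_t})(\ld)\big|^2d\ld.
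\]
By \eqref{eq:g}, $e_n(t)^2\le C(1+|\hat B(t,0,0,0)|^2)\|D_n\|_2^2$. This proves the first claim. By dominated convergence, it also reduces the second to showing $e_n(t)\to0$ for fixed $t$.

For bounded $g$ we have $\|D_ng\|_1\le4\|D_n\|_\square\|g\|_\infty$. Indeed, write the positive and negative parts of $g$ and of $\operatorname{sign}(D_ng)$ as integrals of indicators of their level sets. Since $|D_n|\le1$, it follows that
\[
\|D_ng\|_2^2\le4\|D_n\|_\square\|g\|_\infty^2\to0.
\]
Moreover, $\theta\mapsto(D_ng_{t,\theta})(\ld)$ is $C$-Lipschitz. So for any simple function $\vartheta:[0,1]\times\Omega_1\to\R^2$, with values $\vartheta_1,\dots,\vartheta_M$,
\[
e_n(t)\le C\|\theta_t-\vartheta\|+\sum_{a=1}^M\|D_ng_{t,\vartheta_a}\|_2.
\]
Let $n\to\infty$, and then let $\vartheta\to\theta_t$ in $L^2$.
\end{proof}

\section{Propagation of chaos}\label{sec:poc}

Let $\Theta^{i,n}=(X^{i,n},Y^{i,n},(Z^{i,j,n})_j)$ be the solution of \eqref{eq:particle}. We write $\Theta^\ld(\omega_i)$ for the copy of $\Theta^\ld$ driven by the noise of particle $i$, and regard its third component as the vector $(\delta_{ij}Z^\ld(\omega_i))_j$. Set
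\[
\cE_n=\sum_{i=1}^n\int_{I_i}\|\Theta^{i,n}-\Theta^\ld(\omega_i)\|_\cS^2\,d\ld,\qquad
\cE_n'=\frac1n\sum_{i=1}^n\|\Theta^{i,n}-\Theta^{i/n}(\omega_i)\|_\cS^2.
\]
On $\cC=C([0,T];\R^2)$ with the supremum norm, consider the measures
\[
\nu^n=\frac1n\sum_{i=1}^n\delta_{(X^{i,n},Y^{i,n})},\qquad\nu=\int_0^1\cL(X^\ld,Y^\ld)\,d\ld,
\]
and denote their marginals at time $t$ by $\nu^n_t$ and $\nu_t$.

\begin{thm}\label{thm:main}
Let Assumption \ref{as:C} or Assumption \ref{as:M} hold. Then \eqref{eq:particle} and \eqref{eq:limit} have unique square integrable solutions, and
\begin{equation}\label{eq:main}
\cE_n\le C\Big(\frac1n+\varepsilon(G_n)+\int_0^1\W_2^2(m^\ld,m^{\lceil n\ld\rceil/n})\,d\ld\Big).
\end{equation}
If $\|G_n-G\|_\square\to0$, then
\[
\cE_n\to0\qquad\text{and}\qquad\sup_{t\le T}\E\,\W_2^2(\nu^n_t,\nu_t)\le\E\,\W_2^2(\nu^n,\nu)\to0.
\]
If moreover $G$ is continuous, then $\cE_n'\to0$.
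\end{thm}

These are the three conclusions of \cite[Theorems 4.1 and 4.2]{BWZ}. Here the empirical measures converge on path space, and without continuity of $G$.

\begin{proof}
Well-posedness is Theorem \ref{thm:key}. Let $\Gamma_n$ be the map of the particle system.

\smallskip
\textit{Step 1: Random labels.} Let $\Lambda_1,\dots,\Lambda_n$ be independent of each other and of $\omega$, with $\Lambda_i$ uniform on $I_i$. Put
\[
\bar u=\big(u^{\Lambda_i}(\omega_i)\big)_{i\le n},\qquad\bar v=\big((\Gamma_{G_n}u)^{\Lambda_i}(\omega_i)\big)_{i\le n}.
\]
For fixed labels, $\bar u$ and $\bar v$ lie in the space $\cD$ of the particle system, and the processes determined by $\bar u$ are $(\bar X^i,\bar Y^i,\bar Z^i)=\Theta^{\Lambda_i}(\omega_i)$. Apply \eqref{eq:doob} and \eqref{eq:key}, and then average over the labels. Since $\E\|\bar u-\bar v\|_\cD^2=\varepsilon(G_n)$, we get
\begin{equation}\label{eq:split}
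\cE_n\le C\,\E\|\bar u-\Gamma_n\bar u\|_\cD^2\le C\varepsilon(G_n)+C\,\E\|\Gamma_n\bar u-\bar v\|_\cD^2.
\end{equation}

\textit{Step 2: The residual.} By \eqref{eq:quantile}, the first component of $\Gamma_n\bar u-\bar v$ contributes the integral in \eqref{eq:main}. Since $\cL(\bar X^j_t)=n\int_{I_j}\mu^\ka_t\,d\ka$, the second component for particle $i$ at time $t$ is
\[
\frac1n\sum_{j=1}^nG_n^{ij}\zeta_{ij},\qquad
\zeta_{ij}=\hat B(t,\bar X^i_t,\bar X^j_t,\bar Y^i_t)-\int_\R\hat B(t,\bar X^i_t,w,\bar Y^i_t)\,\cL(\bar X^j_t)(dw).
\]
The variables $\zeta_{i1},\dots,\zeta_{in}$ are orthogonal. Indeed, if $j\ne j'$, then one of the two, say $j$, differs from $i$. Integrating over $(\Lambda_j,\omega_j)$ annihilates $\zeta_{ij}$, while $\zeta_{ij'}$ does not depend on this pair. Also $\E\zeta_{ij}^2\le C\,\E|\bar X^j_t|^2$, because $\hat B$ is Lipschitz. Therefore
\[
\E\Big|\frac1n\sum_{j}G_n^{ij}\zeta_{ij}\Big|^2\le\frac C{n^2}\sum_j\E|\bar X^j_t|^2=\frac Cn\int_0^1\E|X^\ka_t|^2d\ka\le\frac Cn.
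\]
The same computation applies to $\hat F$ and $\hat Q$, so \eqref{eq:split} gives \eqref{eq:main}.

Now let $\|G_n-G\|_\square\to0$. Then $\cE_n\to0$ by Proposition \ref{prop:cut} and the uniform continuity of $\ld\mapsto m^\ld$. Furthermore,
\begin{equation}\label{eq:grid}
\cE_n'\le2\cE_n+2\int_0^1\|\Theta^\ld-\Theta^{\lceil n\ld\rceil/n}\|_\cS^2\,d\ld,
\end{equation}
and for continuous $G$ the integral tends to zero by Proposition \ref{prop:label}.

\smallskip
\textit{Step 3: Empirical measures.} Let $\bar\nu^n$ be the empirical measure of the independent paths $(\bar X^i,\bar Y^i)$. Then $\E\,\W_2^2(\nu^n,\bar\nu^n)\le\cE_n$ and $\E\bar\nu^n=\nu$. Fix $\epsilon>0$. As $\cC$ is separable and $\nu$ has a finite second moment, there is a Borel map $\varphi:\cC\to\cC$ with finite range $A$ such that $\int\|\varphi(\theta)-\theta\|_\infty^2\,\nu(d\theta)\le\epsilon$. Thus $\W_2^2(\nu,\varphi_\#\nu)\le\epsilon$ and $\E\,\W_2^2(\bar\nu^n,\varphi_\#\bar\nu^n)\le\epsilon$. Each mass $\bar\nu^n(\varphi=a)$ has variance at most $1/n$, so
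\[
\E\,\W_2^2(\varphi_\#\bar\nu^n,\varphi_\#\nu)\le(\operatorname{diam}A)^2\sum_{a\in A}\E\big|\bar\nu^n(\varphi=a)-\nu(\varphi=a)\big|\to0.
\]
The triangle inequality gives $\limsup_n\E\,\W_2^2(\nu^n,\nu)\le4\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

Since $\varepsilon(G_n)\le C\|G_n-G\|_2^2$, the bound \eqref{eq:main} contains \cite[Propositions 4.1 and 4.2]{BWZ}. Together with \eqref{eq:grid} and Proposition \ref{prop:label}, it also gives the following rate.

\begin{corollary}
If $G$ and $\ld\mapsto m^\ld$ are Lipschitz and $G_n^{ij}=G(\frac in,\frac jn)$, then $\cE_n+\cE_n'\le C/n$.
\end{corollary}

These are the first two estimates of \cite[Corollaries 4.1 and 4.2]{BWZ}. The third, a rate for $\nu^n_t$ under higher moments, is not considered here.

\section{Convergence of the $n$-player game}\label{sec:game}

For the game in \cite[Section 5]{BWZ}, the maximum principle leads to the controls $-b_3(t)P^{ii}_t$, where the states $S^i$ and the adjoint processes $P^{ij}$ solve
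\begin{equation}\label{eq:game}
\begin{cases}
dS^i_t=\big[b_2(t)S^i_t-b_3(t)^2P^{ii}_t+\frac1n\sum_jG_n^{ij}b_1(t,S^j_t)\big]dt+\sigma\,dW^{i/n}_t,\\[2pt]
dP^{ij}_t=-\big[b_2(t)P^{ij}_t+\frac1n\sum_kG_n^{kj}\pa_xb_1(t,S^j_t)P^{ik}_t\\
\hspace{5em}+\,\delta_{ij}\pa_xf_1(t,S^i_t)+\frac1nG_n^{ij}\pa_xf_2(t,S^j_t)\big]dt+Z^{ij}_t\cdot d\mathbf W_t,\\[2pt]
S^i_0=\xi^{i/n},\qquad P^{ij}_T=\delta_{ij}\pa_xq_1(S^i_T)+\frac1nG_n^{ij}\pa_xq_2(S^j_T).
\end{cases}
\end{equation}
The graphon game corresponds to \eqref{eq:limit} with
\begin{equation}\label{eq:coef}
B_0=b_2x-b_3^2y,\quad\hat B=b_1(t,w),\quad F_0=b_2y+\pa_xf_1,\quad Q_0=\pa_xq_1,\quad\hat F=\hat Q=0.
\end{equation}
As in \cite{BWZ}, we take a solution of \eqref{eq:game} as given and do not prove that one exists.

\begin{thm}
Let the coefficients \eqref{eq:coef} satisfy the hypotheses of Section \ref{sec:exist}. Suppose that $b_2,b_3,\pa_xb_1$ are bounded and that $\pa_xf_1,\pa_xf_2,\pa_xq_2$ have linear growth, uniformly in $t$. Then for all large $n$, every square integrable solution of \eqref{eq:game} satisfies
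\[
\frac1n\sum_{i=1}^n\E\Big[\sup_{t\le T}|S^i_t-X^{i/n}_t(\omega_i)|^2+\sup_{t\le T}|P^{ii}_t-Y^{i/n}_t(\omega_i)|^2\Big]\le\frac Cn+2\cE_n'.
\]
The right side tends to zero if $G$ is continuous and $\|G_n-G\|_\square\to0$.
\end{thm}

\begin{proof}
Let $v\in\cD$ consist of the initial values, drifts and terminal values that determine $(S^i,P^{ii})_{i\le n}$. For fixed $i$, the vector $(P^{ij})_j$ solves a linear backward equation in $\R^n$. Its matrix is $b_2\Id$ plus a matrix with entries $O(1/n)$, so it has operator norm at most $C$. The source term at time $t$, and the terminal value at $t=T$, have squared Euclidean norm at most $C(1+|S^i_t|^2+\frac1n\sum_j|S^j_t|^2)$. It\^o's formula and Gronwall's lemma give
\[
\sup_{t\le T}\frac1n\sum_{i,j}\E|P^{ij}_t|^2\le C(1+\|v\|_\cD^2).
\]
The first two components of $v-\Gamma_nv$ vanish. For particle $i$, the other two are
\[
\frac1n\sum_kG_n^{ki}\pa_xb_1(t,S^i_t)P^{ik}_t+\frac1nG_n^{ii}\pa_xf_2(t,S^i_t)
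\qquad\text{and}\qquad\frac1nG_n^{ii}\pa_xq_2(S^i_T).
\]
By the Cauchy--Schwarz inequality, $\|v-\Gamma_nv\|_\cD^2\le\frac Cn(1+\|v\|_\cD^2)$. Let $u_n^*$ be the fixed point of $\Gamma_n$. Two uses of \eqref{eq:key} give $\|u_n^*\|_\cD\le C\|\Gamma_n0\|_\cD\le C$ and then
\[
\|v-u_n^*\|_\cD^2\le\frac Cn\big(1+\|v-u_n^*\|_\cD^2\big).
\]
So $\|v-u_n^*\|_\cD^2\le C/n$ for large $n$. We conclude by \eqref{eq:doob} and Theorem \ref{thm:main}.
\end{proof}

If \cite[Assumption 5.1]{BWZ} holds with constant $L>1$, then our Assumption \ref{as:C} holds with $K_1=K_2=100L^4$, $L_1=L^2$, $L_2=L_3=L$, $p=2$ and $k=0$. We thus recover \cite[Theorem 5.1]{BWZ}, where the growth condition on $\pa_xq_2$ is left implicit.

\appendix
\section{Comparison of the statements}\label{sec:app}

Nothing in this appendix is used in the proofs. The bound $G\le1$ is stated in \cite[Section 5]{BWZ}, and the estimates of \cite[Section 4]{BWZ} use it for $G_n$.

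\subsection*{The coupling}
The first conclusion of \cite[Theorem 4.1]{BWZ} compares particle $\lceil n\ld\rceil$ with $X^\ld$ path by path. This requires the two to share their noise. Otherwise, for $B_0=-x$, $\sigma=1$ and all other coefficients zero, one would be comparing independent Ornstein--Uhlenbeck processes. The definition of $\cE_n$ makes the coupling explicit. For $\cE_n'$ it is the coupling already present in \cite{BWZ}.

\subsection*{The contraction condition}
Assumption 4.1 of \cite{BWZ} is presented as a summary of Assumptions 2.1 and 3.1 of that paper. The constant $L_3$ is defined only in the latter, which the proof applies to $G$ and to each $G_n$. They imply our Assumption \ref{as:C}. Part (ii) is their inequality with the term $2^{p-1}L_1^2L_3^p/\alpha$ dropped. In part (i), only the dependence on $\eta$ needs comment, since \cite{BWZ} measures it by $\W_p$. The coefficients are affine in $\eta$ and unaffected by changing it at one label. So one can apply the $\W_p$ bound to families of Dirac masses and integrate along the quantile coupling. This gives the bound with $\int_0^1\W_1(\eta^\ka,\tilde\eta^\ka)\,d\ka\le\dd(\eta,\tilde\eta)$. We need neither boundedness in $y$ nor $p$-th moments.

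The summary attaches $K_1$ and $K_2$ to $B_0$ and $F_0$ alone. They must refer to the full coefficients, as they do in \cite[Assumption 2.1]{BWZ} and here, or the theorem fails. To see this, let $G=1$, $\xi^\ld=0$, $h(y)=\max(-1,\min(y,1))$ and
\[
B_0=-2x+h(y),\qquad\hat B=x+w,\qquad\hat Q=w/10,\qquad F_0=\hat F=Q_0=0.
\]
The summary holds with $p=2$, $K_1=2$, $L_1=1$, $K_2=L_2=0$, $L_3=\frac15$ and $k=\frac12$. If $Y$ is a constant $c$, then $\E X_t=t\,h(c)$, and the terminal condition reads $c=Th(c)/10$. For $T>10$ this gives three solutions of \eqref{eq:limit}.

\subsection*{The monotonicity condition}
Assumption 4.2 of \cite{BWZ} asks that all six coefficients be $l$-Lipschitz and that $k>3l$. No $Q_0$ is both $l$-Lipschitz and $k$-monotone in that case, and the proof there uses the value of $l$ only for the three kernels. Our Assumption \ref{as:M} therefore leaves the Lipschitz constants of $B_0,F_0,Q_0$ free, and it needs only $k>2l$. If $l$ is instead a Lipschitz constant in each variable separately, then $\sqrt{2a^2+b^2}$ becomes $2a+b$ in Lemma \ref{lem:V}, and our proof works for $k>\frac12(3+\sqrt{10})\,l\approx3.08\,l$. The estimate in the proof of \cite[Theorem 4.2]{BWZ} requires $k>\frac72l$.

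\end{document}
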